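\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath,geometry,enumitem}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\scp}[2]{\langle #1,#2\rangle}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\outgoing}{\stackrel{\mathrm{out}}{\times}}

\title{Microcausality and asymptotic completeness\\ in factorising quantum field theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

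\begin{abstract}
We derive asymptotic completeness from microcausality in two-dimensional quantum field theories with factorising scattering. The two-particle scattering function may be any matrix-valued contraction that obeys crossing symmetry and the Yang--Baxter equation. We prove that it must be unitary if local observables create the particles. The scattering states then exhaust the space generated by the wedge fields, at all energies. Neither a phase space condition nor an energy-momentum tensor is assumed. The same mechanism shows that free products of massive Borchers triples have no local observables, which settles the massive case of a problem of Longo, Tanimoto, and Ueda. Both proofs rest on the observation that a pair of particles lost in a collision can be created from the left as well as from the right of any given local observable.
\end{abstract}

\noindent Keywords: Haag--Kastler quantum field theory, asymptotic completeness, factorising $S$-matrices, twisted Araki--Woods algebras, free products

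\vspace*{0.1cm}
\noindent Mathematics Subject Classification 2020: 81T05, 81U20, 46L54

\section{Introduction}

Haag--Ruelle theory provides spaces $\cH^{\mathrm{in}}$ and $\cH^{\mathrm{out}}$ of scattering states in every local quantum field theory with an isolated mass shell. It does not show that they coincide, which is unitarity of the $S$-matrix. Nor does it show that they fill the Hilbert space, which is asymptotic completeness. Since the work of Haag and Swieca \cite{HS}, one has looked for conditions that imply these properties; see \cite{BD} for a review. Dybalski and G\'erard \cite{DG} characterised the scattering states by particle detectors. Kruse \cite{Kr} proved the convergence of a single detector on absolutely continuous states near the two-particle threshold, and thereby reduced completeness in that region to the existence of sufficiently many detectors.

The best understood interacting theories that are complete at all energies are two-dimensional and have a factorising $S$-matrix \cite{ZZ}. Following an idea of Schroer \cite{Sch}, Lechner \cite{Le} constructed them from wedge-localised fields on a deformed Fock space; matrix-valued scattering is treated in \cite{LS,AL}. In these constructions, the two-particle scattering function $S$ is \emph{postulated} to be unitary. Since $1-S^*S$ measures the probability that two colliding particles do not reappear, two-particle completeness is part of the input.

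The wedge-localised fields do not need this postulate. Correa da Silva and Lechner \cite{CL} showed that they exist whenever $S$ is a contraction satisfying crossing symmetry and the Yang--Baxter equation. Longo, Tanimoto, and Ueda \cite{LTU} obtained other wedge-local theories with a non-unitary $S$-matrix as free products. It has been unclear whether these models have observables in bounded regions. There are none in the free product of infinitely many identical factors, while the case of finitely many factors is left open in \cite{LTU}. In \cite{CL}, relative commutants are shown to be trivial for half-sided modular inclusions with a strictly contractive twist, and non-trivial under an $L^2$-nuclearity condition. Neither result applies to spacelike translated wedges. Subject to this open question, free products were proposed in \cite[Section~5.2]{Kr} as interacting theories that are not asymptotically complete.

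To state our main result, let $\h=L^2(\R,\C^N)$ be the one-particle space in the rapidity representation, and let $S(\theta)$ be a contraction on $\C^N\otimes\C^N$ with the two properties just mentioned. The relations
\begin{align}\label{eq:ZF}
a_\mu(\theta')a_\nu^*(\theta)=\delta_{\mu\nu}\delta(\theta-\theta')+\sum_{\kappa,\lambda}S^{\mu\kappa}_{\nu\lambda}(\theta-\theta')\,a^*_\kappa(\theta)a_\lambda(\theta'),\qquad a_\mu(\theta)\Omega=0,
\end{align}
determine a Fock space $\cF_S$ and a field $\phi=a^*+a$. We call a Haag--Kastler theory \emph{factorising} if its particles are created by such a field, where $\phi$ is localised in left wedges and its mirror image in right wedges (Definition~\ref{defn:fact}).

\begin{thm}\label{thm:main}
In every factorising Haag--Kastler theory, $S(\theta)$ is unitary for almost every $\theta\in\R$, and
\begin{align}
\cH^{\mathrm{in}}=\cH^{\mathrm{out}}=\cF_S .
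\end{align}
In particular, the $S$-matrix is unitary. If the field $\phi$ generates the Hilbert space from the vacuum, the theory is asymptotically complete.
\end{thm}

The only input beyond \eqref{eq:ZF} is that there are enough observables in bounded regions to create the one-particle states. The theorem needs no bound on the number of local degrees of freedom, and $S$ need not be diagonal or continuous on the real line. If absorption affects all channels, nothing local survives.

\begin{thm}\label{thm:trivial}
If $\|S(\theta)\|<1$ on a set of positive measure, then every local observable on $\cF_S$ is a multiple of the identity. For $N=1$, this applies to every $S$ that is not unitary.
\end{thm}

Our third result does not refer to a Fock space. Its factors are arbitrary wedge-local theories, which may have particle production or no particles at all.

\begin{thm}\label{thm:free}
Consider the free product of a family of two-dimensional Borchers triples. If at least two members of the family are massive, then all double cone algebras of the free product are trivial.
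\end{thm}

These theorems do not solve the problem of asymptotic completeness for general Haag--Kastler theories. There, microcausality alone is insufficient, as generalised free fields show.

We now describe the proof of Theorem~\ref{thm:main}. Let $T$ be the operator on $\h\otimes\h$ that exchanges the two rapidities and applies $S$, and let $V_n$ be multiplication by $\e^{\I n(\theta_2-\theta_1)}$. For $u\in\h\otimes\h$, we consider
\begin{align}\label{eq:xi}
\xi_n=(1-T)V_nu .
\end{align}
For large $n$, the vector $V_nu$ describes two particles that have passed through each other and are now a distance of order $n$ apart. The factor $1-T$ subtracts the elastically scattered wave. What remains is the absorbed part. It converges weakly to $0$, but its squared norm in $\cF_S$ tends to $\scp{u}{(1-T^2)u}$.

One of the two particles lies far outside any given wedge, so creating it from that wedge costs a factor $\e^{\pi n}$. We show that, after a small correction of $\xi_n$, crossing symmetry cancels all terms of this size. Hence $\xi_n$ can be created at bounded cost from a left wedge, and also from a right wedge. A local observable commutes with both operations. It follows that the particles it creates must pass through the absorbed pair without any change (Theorem~\ref{thm:transparent}). Factorisation, however, implies that the pair remains absorbing however large $n$ is.

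Restricting a relative commutant by means of a weakly null sequence is a method that goes back to Popa \cite{Po}; related arguments for half-sided modular inclusions appear in \cite{LTU,LSc,CL}. The new ingredient is the sequence \eqref{eq:xi}, which lives in the two-particle space and uses the failure of completeness itself.

Section~\ref{sec:fact} introduces factorising theories and computes their scattering states. In Section~\ref{sec:local}, we state the transparency theorem and deduce Theorems~\ref{thm:main} and~\ref{thm:trivial}. It is proved in Section~\ref{sec:pairs}. Section~\ref{sec:free} treats free products, and Section~\ref{sec:outlook} discusses consequences and open questions. Appendix~\ref{appx} contains the modular theory needed for free products.

\section{Factorising scattering theory}\label{sec:fact}

\subsection{Assumptions and notation}

Spacetime is $\R^2$. The right and left wedges are $W_R=\{x\mid x^1>|x^0|\}$ and $W_L=-W_R$. For $y-x\in W_R$, the double cone $O_{x,y}=(W_R+x)\cap(W_L+y)$ is spacelike to $W_L+x$ and to $W_R+y$. For an operator or algebra $A$, we write $A(x)=U(x)AU(x)^*$.

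A \textbf{Haag--Kastler theory} is a net of von Neumann algebras $\mathcal{R}(O)$ on a Hilbert space $\cH$ that satisfies isotony and microcausality and is covariant under translations $U(x)=\e^{\I P\cdot x}$. The vacuum $\Omega$ is the unique invariant vector up to a factor, and it is cyclic for the union of the local algebras. As in \cite{Kr}, the spectrum of $P$ consists of $0$, the mass shell $H_m$ with $m>0$, and points of mass at least $2m$. We assume that the mass shell has finite multiplicity $N$, so that its spectral subspace is
\begin{align}
\h=L^2(\R,\diff\theta;\C^N),\qquad P=m(\cosh\theta,\sinh\theta).
\end{align}

Let $K=-\I\partial_\theta$ on $\h$. The domain of $\e^{-\pi K}$ is the Hardy space $H^2$ of the strip $0<\Im\theta<\pi$, and $(\e^{-\pi K}f)(\theta)=f(\theta+\I\pi)$. On this domain, we define the antilinear involution
\begin{align}
f^\sharp(\theta)=\overline{f(\theta+\I\pi)} .
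\end{align}
Its fixed points form the real subspace of $\h$ associated with $W_L$. For a vector $f$, we denote by $\langle f|\otimes1$ the contraction of the first tensor factors with $f$. Scalar products without a subscript are the ordinary ones.

\subsection{Twisted Fock spaces}

\begin{defn}
A \textbf{scattering function} is a bounded holomorphic function $S$ on the strip $0<\Im\zeta<\pi$, with values in the operators on $\C^N\otimes\C^N$, that has the following properties.
\begin{enumerate}[label=(S\arabic*)]
\item $S(\theta)^*=S(-\theta)$ and $\|S(\theta)\|\leq1$ for almost every $\theta\in\R$.
\item $S^{\kappa\lambda}_{\mu\nu}(\I\pi-\zeta)=S^{\mu\kappa}_{\nu\lambda}(\zeta)$ (crossing symmetry), where upper indices label rows.
\item The operator $T$ on $\h\otimes\h$ given by
\begin{align}
(Tw)(\theta_1,\theta_2)=S(\theta_2-\theta_1)w(\theta_2,\theta_1)
\end{align}
satisfies $T_1T_2T_1=T_2T_1T_2$ (Yang--Baxter equation). Here $T_j$ acts on the factors $j$ and $j+1$.
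\end{enumerate}
\end{defn}

The operator $T$ is a self-adjoint contraction. It commutes with the translations and with $K_1+K_2$. We set
\begin{align}
D=1-T^2\geq0,\qquad \cD=\overline{\operatorname{ran}D}.
\end{align}
The operator $D$ is multiplication by $1-S(\theta_2-\theta_1)S(\theta_2-\theta_1)^*$. Thus $S$ is unitary almost everywhere if and only if $\cD=\{0\}$.

For a permutation $\sigma$ of $k$ elements, let $t(\sigma)$ be the product of the $T_j$ along a reduced decomposition of $\sigma$ into adjacent transpositions. By (S3), it is independent of the decomposition. It has the form
\begin{align}\label{eq:tsigma}
(t(\sigma)\Phi)(\theta_1,\dots,\theta_k)=S_\sigma(\theta_1,\dots,\theta_k)\Phi(\theta_{\sigma(1)},\dots,\theta_{\sigma(k)})
\end{align}
with a bounded matrix function $S_\sigma$. Let $Q_k=\sum_\sigma t(\sigma)$. Decomposing into cosets gives
\begin{align}\label{eq:shuffle}
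Q_{j+k}=\Sigma_{j,k}(Q_j\otimes Q_k),
\end{align}
where $\Sigma_{j,k}$ is the sum of $t(\sigma)$ over the permutations that are increasing on $\{1,\dots,j\}$ and on $\{j+1,\dots,j+k\}$.

By a theorem of Bo\.zejko and Speicher \cite{BS}, $Q_k\geq0$ for every self-adjoint contraction $T$ that satisfies (S3). The \textbf{twisted Fock space} $\cF_S$ is the Hilbert space obtained from $\C\Omega\oplus\bigoplus_{k\geq1}\h^{\otimes k}$ and the form $\scp{\Phi}{\Psi}_S=\sum_k\scp{\Phi_k}{Q_k\Psi_k}$ by removing null vectors and completing. We use the same symbol for a tensor and its class. A vector $\Psi\in\cF_S$ is determined by its \textbf{wave functions} $[\Psi]_k\in\h^{\otimes k}$, which are defined by
\begin{align}
\scp{\Phi}{\Psi}_S=\scp{\Phi}{[\Psi]_k},\qquad\Phi\in\h^{\otimes k}.
\end{align}
They obey $\|[\Psi]_k\|\leq\sqrt{k!}\,\|\Psi\|_S$.

Let $J$ act on $\h^{\otimes k}$ by complex conjugation and reversal of the order of the factors. Applying (S2) twice gives $S^{\kappa\lambda}_{\mu\nu}=S^{\nu\mu}_{\lambda\kappa}$. Together with (S1), this yields $JT_jJ=T_{k-j}$. Hence $J$ is an antiunitary involution on $\cF_S$, and
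\begin{align}\label{eq:J}
[J\Psi]_k=J[\Psi]_k,\qquad J\Sigma_{j,k}J=\Sigma_{k,j},\qquad JU(x)J=U(-x).
\end{align}

\subsection{Wedge fields}

For $f\in\h$ and $\Phi\in\h^{\otimes k}$, let $a^*(f)\Phi=f\otimes\Phi$. From \eqref{eq:shuffle}, we get $Q_{k+1}^2\leq(k+1)^2(1\otimes Q_k)^2$. Taking square roots shows that $\|a^*(f)\Phi\|_S\leq\sqrt{k+1}\,\|f\|\|\Phi\|_S$. The adjoint in $\cF_S$ is
\begin{align}\label{eq:ann}
a(f)\Phi=(\langle f|\otimes1)R_k\Phi,\qquad R_k=\Sigma_{1,k-1}^*,\qquad R_{k+1}=1+T_1(1\otimes R_k).
\end{align}
The recursion for $R_k$ is the precise form of \eqref{eq:ZF}. For $f$ in the domain of $\e^{-\pi K}$, we define
\begin{align}
\phi(f)=a^*(f)+a(f^\sharp).
\end{align}
If $f=f^\sharp$, vectors of finite particle number are analytic for $\phi(f)$, so $\phi(f)$ is essentially self-adjoint on them. The \textbf{wedge algebras} are
\begin{align}
\cM_L=\{\e^{\I\phi(f)}\mid f=f^\sharp\}'',\qquad\cM_R=J\cM_LJ .
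\end{align}
The vacuum is cyclic for both. For $z\in\cM_L'$ and vectors $\Phi,\Psi$ of finite particle number,
\begin{align}\label{eq:commute}
\scp{\phi(f)\Phi}{z\Psi}_S=\scp{\Phi}{z\phi(f^\sharp)\Psi}_S .
\end{align}
For $f=f^\sharp$, this follows by differentiating the unitary group, and the general case follows by linearity.

\begin{defn}\label{defn:fact}
A \textbf{local observable on $\cF_S$} in the double cone $O_{x,y}$ is an element of $\cM_L(x)'\cap\cM_R(y)'$. A Haag--Kastler theory is \textbf{factorising} if, for some scattering function $S$, the inclusion $\C\Omega\oplus\h\subset\cH$ extends to a translation covariant isometric embedding $\cF_S\subset\cH$ with the following property: for all $x,y$ and $A\in\mathcal{R}(O_{x,y})$, the compression of $A$ to $\cF_S$ is a local observable in $O_{x,y}$.
\end{defn}

\begin{rem}
It is shown in \cite{CL} that $\cM_R=\cM_L'$, so the local observables on $\cF_S$ form the usual net of wedge intersections. It is also shown there that crossing symmetry and the Yang--Baxter equation are necessary for $\Omega$ to be separating for $\cM_L$. We do not use these two facts. The models of \cite{Le,AL} are factorising with $\cF_S=\cH$ whenever the vacuum is cyclic for their local algebras.
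\end{rem}

\subsection{Scattering states}

We recall the facts from Haag--Ruelle theory that we need; see \cite[Chapter~5]{Ar}, \cite{DG}, and \cite[Section~2]{Kr}. Let $\hat\chi(p)=\int\e^{\I p\cdot x}\chi(x)\diff x$ be smooth and compactly supported in a small neighbourhood of $H_m$. Define $\chi_t$ by
\begin{align}
\hat\chi_t(p)=\e^{\I t(p^0-\omega(p^1))}\hat\chi(p),\qquad\omega(p^1)=\sqrt{m^2+(p^1)^2}.
\end{align}
The norm $\|\chi_t\|_{L^1}$ grows at most polynomially. Up to an error $O(|t|^{-\infty})$ in $L^1$, the function $\chi_t$ is supported where $x/t$ lies in an arbitrarily small neighbourhood of $\{(1,\omega'(p^1))\mid p\in\operatorname{supp}\hat\chi\}$.

For a local operator $A$, let $A(\chi_t)=\int\chi_t(x)A(x)\diff x$. The vector $A(\chi_t)\Omega\in\h$ is independent of $t$. On states of bounded energy, $A(\chi_t)$ is bounded uniformly in $t$ \cite{Bu}. For $\psi_j=A_j(\chi_j)\Omega$ with disjoint velocity supports, the limit
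\begin{align}
\psi_1\outgoing\cdots\outgoing\psi_k=\lim_{t\to\infty}A_1(\chi_{1,t})\cdots A_k(\chi_{k,t})\Omega
\end{align}
exists and is symmetric in the $\psi_j$. These limits define an isometry from the symmetric Fock space over $\h$ onto $\cH^{\mathrm{out}}$. The limit $t\to-\infty$ gives $\cH^{\mathrm{in}}$.

The next proposition is known for unitary $S$ \cite{Le,LS}. The same argument applies to contractions.

\begin{prop}\label{prop:scatt}
Consider a factorising theory. Let $\psi_j\in\h$ be supported in bounded open intervals $I_1<\dots<I_k$ with disjoint closures. Then
\begin{align}
\psi_1\outgoing\cdots\outgoing\psi_k=\psi_1\otimes\cdots\otimes\psi_k\in\cF_S,
\end{align}
and the corresponding incoming state is $\psi_k\otimes\cdots\otimes\psi_1$.
\end{prop}

\begin{proof}
We use induction on $k$, the case $k=1$ being clear. Both sides are continuous in each $\psi_j$. We may therefore assume that $\psi_j=A_j(\chi_j)\Omega$ for $j\geq2$ and $\psi_1=\hat\chi_1(P)g$ with $g$ in the domain of $\e^{-\pi K}$, where the velocities of $\chi_j$ belong to $\tanh I_j$. Let $Z_t=A_2(\chi_{2,t})\cdots A_k(\chi_{k,t})$. By density and the uniform bound on $Z_t$, the vector $Z_t\psi_1$ converges to the outgoing state.

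Since $\hat\chi_1$ vanishes on $-H_m$, we have $a^*(\psi_1)=\int\chi_{1,t}(x)\phi(g)(x)\diff x$ for every $t$. Up to errors $O(t^{-\infty})$, the operator $Z_t$ is localised in a double cone that is spacelike to $W_L+x$ for all $x$ that contribute to this integral. Hence \eqref{eq:commute} gives
\begin{align}
\scp{\Phi}{Z_t\psi_1}=\scp{a(\psi_1)\Phi}{Z_t\Omega}+O(t^{-\infty})
\end{align}
in $\cH$, for every $\Phi\in\cF_S$ of finite particle number. By the induction hypothesis, the projection of the outgoing state onto $\cF_S$ is $\psi_1\otimes\cdots\otimes\psi_k$. This vector has norm $\prod_j\|\psi_j\|$, because only the identity permutation contributes to $Q_k$ when the supports are disjoint. The outgoing state has the same norm, so the two vectors agree. For $t\to-\infty$, the spatial order is reversed.
\end{proof}

In particular, $S(\theta)$ for $\theta>0$ is the elastic two-particle $S$-matrix, whether or not it is unitary.

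\section{Local observables}\label{sec:local}

The operator
\begin{align}\label{eq:Tk}
\mathbf{T}_k=(T_2T_3\cdots T_{k+1})(T_1T_2\cdots T_k)
\end{align}
on $\h^{\otimes(k+2)}$ moves the last two particles through the first $k$ particles. The following theorem states that this has no effect if the two particles have been absorbed and the other $k$ come from a local observable.

\begin{thm}[Transparency]\label{thm:transparent}
Let $S$ be a scattering function, $z$ a local observable on $\cF_S$, and $F_k=[z\Omega]_k$. Then, for every $k\geq1$ and $v\in\cD$,
\begin{align}\label{eq:transparent}
\mathbf{T}_k(F_k\otimes v)=v\otimes F_k .
\end{align}
\end{thm}

We postpone the proof to Section~\ref{sec:pairs} and first derive the main results. We will use that a self-adjoint contraction $X$ satisfies $\|X\Psi\|=\|\Psi\|$ only if $X^2\Psi=\Psi$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\begin{enumerate}[wide,label=(\roman*)]
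\item The vacuum is cyclic for the local algebras. Hence the wave functions $F_1$ of their compressions to $\cF_S$ are dense in $\h$. By Theorem~\ref{thm:transparent},
\begin{align}
T_2T_1(f\otimes v)=v\otimes f,\qquad f\in\h,\ v\in\cD .
\end{align}
Neither $T_1$ nor $T_2$ can decrease the norm in this identity. Therefore
\begin{align}\label{eq:two}
T_1^2(f\otimes v)=f\otimes v,\qquad T_1(f\otimes v)=T_2(v\otimes f).
\end{align}

\item Let $\mathfrak{a}\subset\h$ be the closed span of the vectors $(1\otimes\langle g|)v$ with $v\in\cD$ and $g\in\h$. It is the smallest closed subspace such that $\cD\subset\mathfrak{a}\otimes\h$. The last vector in \eqref{eq:two} lies in $\mathfrak{a}\otimes\h\otimes\h$. Contracting the third factor in \eqref{eq:two} with $g$, we obtain
\begin{align}\label{eq:into}
T^2=1\text{ on }\h\otimes\mathfrak{a},\qquad T(\h\otimes\mathfrak{a})\subset\mathfrak{a}\otimes\h .
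\end{align}

\item The space $\cD$ is invariant under multiplication by bounded functions of $\theta_1$ and under simultaneous shifts of $\theta_1$ and $\theta_2$. Thus $\mathfrak{a}$ is invariant under multiplications and shifts, which implies $\mathfrak{a}=L^2(\R,\mathcal{K})$ for a subspace $\mathcal{K}\subset\C^N$. By \eqref{eq:into}, $S(\theta)$ maps $\C^N\otimes\mathcal{K}$ isometrically into $\mathcal{K}\otimes\C^N$ for almost every $\theta$. These spaces have the same finite dimension, so $T(\h\otimes\mathfrak{a})=\mathfrak{a}\otimes\h$. Consequently, $T^2=1$ also on $\mathfrak{a}\otimes\h$. This space contains $\cD$, so $D$ vanishes on its own range. Since $D$ is self-adjoint, $D=0$, and $S$ is unitary.

\item By Proposition~\ref{prop:scatt}, $\cH^{\mathrm{out}}$ is the closed span in $\cF_S$ of $\Omega$ and the tensors supported in $\{\theta_1<\dots<\theta_k\}$, $k\geq1$. The operator $Q_k$ has $1+T_j$ as a right factor, so $T^2=1$ implies $Q_k(T_j-1)=0$. Hence $\Phi$ and $t(\sigma)\Phi$ represent the same vector in $\cF_S$. Every tensor is a finite sum of tensors supported where the rapidities have a fixed order. By \eqref{eq:tsigma}, each summand is equivalent to one with increasing rapidities. This proves $\cH^{\mathrm{out}}=\cF_S$, and the proof of $\cH^{\mathrm{in}}=\cF_S$ is the same.\qedhere
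\end{enumerate}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trivial}]
Let $X=\{\theta\mid\|S(\theta)\|<1\}$. The matrix defining $D$ is invertible where $\theta_2-\theta_1\in X$. Hence $\cD$ contains a function $v$ that is non-zero almost everywhere on this set.

Let $z$ be a local observable and $k\geq1$. The rightmost factor in \eqref{eq:Tk} is $T_k$, so \eqref{eq:transparent} implies $(1-T_k^2)(F_k\otimes v)=0$. It follows that
\begin{align}
F_k(\theta_1,\dots,\theta_k)\otimes v(\theta,\theta')=0
\end{align}
for almost all arguments with $\theta-\theta_k\in X$. For each $\theta_k$, the conditions $\theta-\theta_k\in X$ and $\theta'-\theta\in X$ hold on a set of positive measure. Thus $F_k=0$ for all $k\geq1$, and $z\Omega\in\C\Omega$. Since $z$ commutes with an algebra $\cM_L(x)$ for which $\Omega$ is cyclic, $z$ is a multiple of the identity.
\end{proof}

\section{Absorbed pairs}\label{sec:pairs}

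In this section, we prove Theorem~\ref{thm:transparent}. The multiplication operator $V_n=\e^{\I n(\theta_2-\theta_1)}$ on $\h\otimes\h$ commutes with $D$, $J$, $K_1+K_2$, and the translations. Moreover,
\begin{align}\label{eq:V}
TV_n=V_{-n}T,\qquad V_n^*K_1V_n=K_1-n,\qquad V_n^*K_2V_n=K_2+n,
\end{align}
and $V_{\pm n}\to0$ weakly as $n\to\infty$. We write $o(1)$ for a vector whose norm tends to $0$. The main step is the following proposition.

\begin{prop}\label{prop:left}
Let $z\in\cM_L(x)'$ and $F_k=[z\Omega]_k$. For every $u\in\h\otimes\h$ and $k\geq1$,
\begin{align}\label{eq:left}
[z(1-T)V_nu]_{k+2}=\Sigma_{2,k}(V_nDu\otimes F_k)+o(1).
\end{align}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:transparent}]
Let $z\in\cM_L(x)'\cap\cM_R(y)'$. Then $JzJ\in\cM_L(-y)'$. We apply Proposition~\ref{prop:left} to $JzJ$ and $Ju$ and use \eqref{eq:J}. This gives
\begin{align}
[z(1-T)V_nu]_{k+2}=\Sigma_{k,2}(F_k\otimes V_nDu)+o(1).
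\end{align}
Comparing with \eqref{eq:left}, we find for $v=Du$ that
\begin{align}\label{eq:compare}
\Sigma_{2,k}(V_nv\otimes F_k)-\Sigma_{k,2}(F_k\otimes V_nv)=o(1).
\end{align}
We multiply \eqref{eq:compare} by $\e^{-\I n(\theta_2-\theta_1)}$ and take the weak limit. By \eqref{eq:tsigma}, the summand of $\Sigma_{2,k}$ belonging to $\sigma$ becomes a fixed vector multiplied by
\begin{align}
\e^{\I n(\theta_{\sigma(2)}-\theta_{\sigma(1)}-\theta_2+\theta_1)} .
\end{align}
By the Riemann--Lebesgue lemma, its weak limit vanishes unless $\sigma(1)=1$ and $\sigma(2)=2$, that is, unless $\sigma$ is the identity. Likewise, the only summand of $\Sigma_{k,2}$ that survives has $\sigma(k+1)=1$ and $\sigma(k+2)=2$. For this permutation, $t(\sigma)=\mathbf{T}_k$. We obtain \eqref{eq:transparent} for $v\in\operatorname{ran}D$, and by continuity for $v\in\cD$.
\end{proof}

It remains to prove Proposition~\ref{prop:left}, for which we need two lemmas. Let $\mathcal{W}$ be the domain of $(1+\e^{-\pi K_1})(1+\e^{-\pi K_2})$ in $\h\otimes\h$, equipped with the graph norm. For $w\in\mathcal{W}$, let
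\begin{align}
w^\sharp=J\e^{-\pi(K_1+K_2)}w,
\end{align}
so that $(f\otimes g)^\sharp=g^\sharp\otimes f^\sharp$. Bounded holomorphic functions are multipliers of the Hardy space. Hence $T$ maps the domain of $\e^{-\pi K_1}$ into that of $\e^{-\pi K_2}$, and
\begin{align}\label{eq:hardy}
(\e^{-\pi K_2}Tw)(\theta_1,\theta_2)&=S(\theta_2-\theta_1+\I\pi)(\e^{-\pi K_1}w)(\theta_2,\theta_1),\\
\|\e^{-\pi K_2}Tw\|&\leq C_S\|\e^{-\pi K_1}w\| .\label{eq:hardybound}
\end{align}
For $w\in\mathcal{W}$, we denote by $M_w$ the Hilbert--Schmidt operator on $\h$ whose kernel is $\e^{-\pi K_2}(1+T)w$.

\begin{lem}\label{lem:wick}
Let $z\in\cM_L'$ and $F_k=[z\Omega]_k$. For every $w\in\mathcal{W}$ and $k\geq1$,
\begin{align}\label{eq:wick}
[zw^\sharp]_{k+2}=\Sigma_{2,k}(Q_2w^\sharp\otimes F_k)+R_{k+2}^*(M_w^*\otimes1)F_{k+2}+(\langle w|\otimes1)F_{k+4}.
\end{align}
\end{lem}

\begin{proof}
Both sides are antilinear and continuous in $w\in\mathcal{W}$. It therefore suffices to consider $w=f\otimes g$, with $f$ and $g$ in the domain of $\e^{-\pi K}$. Let $G=\phi(f)\phi(g)-\scp{f^\sharp}{g}$ and $\Phi\in\h^{\otimes(k+2)}$. Applying \eqref{eq:commute} twice gives
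\begin{align}\label{eq:G}
\scp{G\Phi}{z\Omega}_S=\scp{\Phi}{zw^\sharp}_S .
\end{align}
By the recursion in \eqref{eq:ann},
\begin{align}\label{eq:normal}
G\Phi=a(f^\sharp)a(g^\sharp)\Phi+(M\otimes1)R_{k+2}\Phi+w\otimes\Phi,
\end{align}
where $M\psi=\scp{g^\sharp}{\psi}f+(\langle f^\sharp|\otimes1)T(g\otimes\psi)$. The kernel of $M$ is
\begin{align}
M_{\kappa\lambda}(\theta,\theta')=f_\kappa(\theta)g_\lambda(\theta'+\I\pi)+\sum_{\mu,\nu}S^{\mu\kappa}_{\nu\lambda}(\theta-\theta')f_\mu(\theta'+\I\pi)g_\nu(\theta).
\end{align}
Crossing symmetry gives $S^{\mu\kappa}_{\nu\lambda}(\theta-\theta')=S^{\kappa\lambda}_{\mu\nu}(\theta'-\theta+\I\pi)$. Thus $M=M_w$ by \eqref{eq:hardy}.

For $\Psi\in\h^{\otimes k}$, the identity \eqref{eq:shuffle} yields
\begin{align}
\scp{a(f^\sharp)a(g^\sharp)\Phi}{\Psi}_S=\scp{\Phi}{w^\sharp\otimes\Psi}_S=\scp{\Phi}{\Sigma_{2,k}(Q_2w^\sharp\otimes[\Psi]_k)}.
\end{align}
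The equality of the outer terms extends by continuity to all $\Psi\in\cF_S$. Inserting \eqref{eq:normal} into \eqref{eq:G} now proves \eqref{eq:wick}.
\end{proof}

For $w=V_nu$, the operator $M_w$ is in general of size $\e^{\pi n}$. The next lemma shows that it tends to $0$ for an absorbed pair.

\begin{lem}\label{lem:cancel}
Suppose that $u\in\h\otimes\h$ has spectrum in $[-b,b]$ with respect to both $K_1$ and $K_2$. Then there are $w_n\in\mathcal{W}$ such that
\begin{align}
w_n=(1-T)V_nu+o(1),\qquad w_n^\sharp=(1-T)V_nu^\sharp+o(1),\qquad\|M_{w_n}\|\to0 .
\end{align}
\end{lem}

\begin{proof}
Let $\Pi=1(K_2\leq0)$ and $u_n=V_nu$. We set
\begin{align}
w_n=u_n-\Pi Tu_n .
\end{align}
All vectors in this proof lie in the spectral subspace where $|K_1+K_2|\leq2b$. On the part of this subspace where $K_2\leq0$, we have $K_1\geq-2b$. Since $Tu_n$ is in the domain of $\e^{-\pi K_2}$ by \eqref{eq:hardybound}, it follows that $w_n\in\mathcal{W}$.

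By \eqref{eq:V},
\begin{align}\label{eq:tail}
\|(1-\Pi)Tu_n\|=\|1(K_2>n)Tu\|\to0 .
\end{align}
This is the first claim. The second follows because $\e^{-\pi(K_1+K_2)}$ is bounded on our subspace and, like $J$, commutes with $T$ and $V_n$.

For the third claim, we write
\begin{align}
(1+T)w_n=u_n+(1-\Pi)Tu_n-T\Pi Tu_n
\end{align}
and apply $\e^{-\pi K_2}$ to each term. The first term then has norm at most $\e^{-\pi(n-b)}\|u\|$. The second tends to $0$ by \eqref{eq:tail}, since $\e^{-\pi K_2}\leq1$ on the range of $1-\Pi$. For the third, \eqref{eq:hardybound} and \eqref{eq:V} give
\begin{align}
\|\e^{-\pi K_2}T\Pi Tu_n\|\leq C_S\|\e^{-\pi K_1}\Pi Tu_n\|=C_S\|\e^{-\pi(K_1+n)}1(K_2\leq n)Tu\| .
\end{align}
On the spectral support of $Tu$, the function of $(K_1,K_2)$ on the right is bounded by $\e^{2\pi b}$ and tends to $0$ pointwise. By dominated convergence, the third term tends to $0$. Hence $M_{w_n}\to0$ in Hilbert--Schmidt norm.
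\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:left}]
The translations commute with $T$ and $V_n$, so we may assume $x=0$. Both terms in \eqref{eq:left} are linear in $u$ and bounded uniformly in $n$. It therefore suffices to consider a dense set of vectors $u$. We take $u=\tilde u^\sharp$, where $\tilde u$ is as in Lemma~\ref{lem:cancel}, and insert the vectors $w_n$ associated with $\tilde u$ into \eqref{eq:wick}.

The left-hand side is $[z(1-T)V_nu]_{k+2}+o(1)$. In the first term on the right,
\begin{align}
Q_2w_n^\sharp=(1+T)(1-T)V_nu+o(1)=V_nDu+o(1).
\end{align}
The second term tends to $0$ because $\|M_{w_n}\|\to0$. Finally, $w_n$ is bounded and converges weakly to $0$, so $\langle w_n|\otimes1$ converges strongly to $0$. As $F_{k+4}$ is independent of $n$, the third term also tends to $0$.
\end{proof}

\section{Free products}\label{sec:free}

A \textbf{Borchers triple} $(\cM,U,\Omega)$ consists of a von Neumann algebra $\cM$, a strongly continuous representation $U$ of $\R^2$ with spectrum in the closed forward cone, and an invariant unit vector $\Omega$. The vector is cyclic and separating for $\cM$, and $\cM(x)\subset\cM$ for $x\in W_R$. The algebra of the double cone $O_{x,y}$ is $\cM(x)\cap\cM(y)'$.

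We call the triple \textbf{massive} if $\cH^\circ=\Omega^\perp$ is non-zero and the mass operator on $\cH^\circ$ is bounded below by some $m>0$. In this case, the rapidity operator
\begin{align}
\Theta=\tfrac12\log\frac{P^0+P^1}{P^0-P^1}
\end{align}
is defined on $\cH^\circ$. An operator is \textbf{centred} if its vacuum expectation value vanishes. The following lemma, which is proved in Appendix~\ref{appx}, replaces the explicit fields of the previous sections.

\begin{lem}\label{lem:deep}
Let $(\cM,U,\Omega)$ be massive and $x\in\R^2$. Then $\e^{\pm\I n\Theta}\to0$ weakly. For every $\zeta$ in a dense subset of $\cH^\circ$, there are centred operators $A_n,B_n\in\cM(x)$ such that
\begin{enumerate}[label=(\alph*)]
\item $\|A_n\|$ and $\e^{-\pi n}\|B_n\|$ are bounded;
\item $A_n\Omega=\e^{-\I n\Theta}\zeta+o(1)$ and $B_n\Omega=\e^{\I n\Theta}\zeta+o(1)$;
\item $\e^{\pi n}A_n^*\Omega\to0$ weakly, and $A_n^*A_n\to\|\zeta\|^2$ weakly.
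\end{enumerate}
The same holds for $\cM(x)'$ if $\Theta$ is replaced by $-\Theta$.
\end{lem}

We recall the free product of triples $(\cM_i,U_i,\Omega_i)$ \cite{VDN,LTU}. Its Hilbert space is
\begin{align}
\cH=\C\Omega\oplus\bigoplus_{k\geq1}\ \bigoplus_{i_1\neq i_2,\dots,i_{k-1}\neq i_k}\cH_{i_1}^\circ\otimes\cdots\otimes\cH_{i_k}^\circ .
\end{align}
We call elementary tensors \emph{words} and their factors \emph{letters}. Translations act on each letter. Let $\Pi_i$ project onto the words that begin with a letter from $\cH_i^\circ$. The identification $\cH=\cH_i\otimes(1-\Pi_i)\cH$ defines the normal representation $\lambda_i(A)=A\otimes1$ of $\mathfrak{B}(\cH_i)$. The mirror images $\Pi_i'$ and $\rho_i$ are defined by the last letter. The wedge algebra $\cM$ is generated by the algebras $\lambda_i(\cM_i)$, and it commutes with every $\rho_i(\cM_i')$.

For $\eta\in\cH_i^\circ$, let $\ell(\eta)$ contract the first letter with $\eta$. It vanishes on $(1-\Pi_i)\cH$ and has norm $\|\eta\|$. If $\eta_n\to0$ weakly, then $\ell(\eta_n)\to0$ strongly. For a centred operator $A$ on $\cH_i$,
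\begin{align}\label{eq:lambda}
\lambda_i(A)F=A\Omega_i\otimes F\quad\text{if }\Pi_iF=0,\qquad(1-\Pi_i)\lambda_i(A)=\ell(A^*\Omega_i).
\end{align}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
Suppose that the triples with indices $1$ and $2$ are massive. Let $z\in\cM(x)\cap\cM(y)'$ be centred, and set $F=z\Omega$. Since $\Omega$ is separating, it suffices to show that $F=0$.
\begin{enumerate}[wide,label=(\roman*)]
\item We create the same pair from both sides. For $i=1,2$, let $\zeta_i,\zeta_i'\in\cH_i^\circ$ be vectors to which Lemma~\ref{lem:deep} applies for $\cM_i(y)$ and $\cM_i(x)'$, respectively. We choose
\begin{align}
A_n&\in\cM_1(y)\ \text{for }\zeta_1,&B_n&\in\cM_2(y)\ \text{for }\zeta_2,\notag\\
A_n'&\in\cM_2(x)'\ \text{for }\zeta_2',&B_n'&\in\cM_1(x)'\ \text{for }\zeta_1'.
\end{align}
The operators $G_n=\lambda_2(B_n)\lambda_1(A_n)$ and $G_n'=\rho_1(B_n')\rho_2(A_n')$ commute with $z$. By (b),
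\begin{align}\label{eq:pairs}
G_n\Omega=\e^{\I n\Theta}\zeta_2\otimes\e^{-\I n\Theta}\zeta_1+o(1),\qquad G_n'\Omega=\e^{\I n\Theta}\zeta_2'\otimes\e^{-\I n\Theta}\zeta_1'+o(1).
\end{align}
Let $\ell_n=\ell(A_n'\Omega_2)$.

\item By \eqref{eq:lambda},
\begin{align}
G_nF=B_n\Omega_2\otimes\Pi_1\lambda_1(A_n)F+\lambda_2(\e^{-\pi n}B_n)\,\ell(\e^{\pi n}A_n^*\Omega_1)F .
\end{align}
The last term tends to $0$ by (a) and (c). By (c) and the normality of $\lambda_1$, the norm of $\lambda_1(A_n)F$ tends to $\|\zeta_1\|\|F\|$. The component of this vector in $(1-\Pi_1)\cH$ tends to $0$ by \eqref{eq:lambda}. Hence
\begin{align}\label{eq:leftfree}
\|\ell_nG_nF\|\to|\scp{\zeta_2'}{\zeta_2}|\,\|\zeta_1\|\,\|F\| .
\end{align}

\item The mirror image of this argument gives
\begin{align}
G_n'F=\Pi_2'\rho_2(A_n')F\otimes B_n'\Omega_1+o(1),\qquad(1-\Pi_2')\rho_2(A_n')F=o(1).
\end{align}
We claim that $\ell_n\rho_2(A_n')F\to0$, which then implies
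\begin{align}\label{eq:rightfree}
\ell_nG_n'F\to0 .
\end{align}
The operators $\ell_n\rho_2(A_n')$ are uniformly bounded and $F\perp\Omega$, so it suffices to prove the claim for a non-empty word. If the word is a single letter $f\in\cH_2^\circ$, then
\begin{align}
\ell_n\rho_2(A_n')f=\scp{\Omega_2}{A_n'^*A_n'f}\,\Omega\to0
\end{align}
by (c). For every other word, $\rho_2(A_n')$ leaves the first letter unchanged. The claim then follows because $A_n'\Omega_2\to0$ weakly.

\item We have $\ell_n(G_n-G_n')F=\ell_nz(G_n-G_n')\Omega$. Taking norms and using \eqref{eq:pairs}, \eqref{eq:leftfree}, and \eqref{eq:rightfree}, we obtain
\begin{align}
|\scp{\zeta_2'}{\zeta_2}|\,\|\zeta_1\|\,\|F\|\leq\|\zeta_2'\|\,\|z\|\,\|\zeta_2\otimes\zeta_1-\zeta_2'\otimes\zeta_1'\| .
\end{align}
Fix non-zero $\zeta_1,\zeta_2$. By density, we can let $\zeta_i'\to\zeta_i$. This gives $F=0$.\qedhere
\end{enumerate}
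\end{proof}

\section{Applications and outlook}\label{sec:outlook}

\subsection{Asymptotic completeness}

For factorising theories with $\cH=\cF_S$, the additional condition sought in \cite[Section~5.1]{Kr} is not needed. The orthogonal complement of the scattering states is zero at all energies. In particular, the convergence problem for Araki--Haag detectors reduces to the known case of scattering states.

Equal masses were assumed only to match the setting of \cite{Kr}. In Section~\ref{sec:pairs}, the translations enter only through \eqref{eq:J} and their commutation with $T$ and $V_n$. Theorems~\ref{thm:transparent} and~\ref{thm:trivial} therefore hold without change for particles of different masses, provided that $T$ commutes with the translations.

\subsection{Models}

For $N=1$, there is a sharp contrast. If $S$ is unitary, extends boundedly to a slightly larger strip, and satisfies $S(0)=-1$, then the vacuum is cyclic for the algebras of sufficiently large double cones \cite{Le,AL}. If $S$ is multiplied by any constant $0\leq q<1$, the wedge algebras still exist, but by Theorem~\ref{thm:trivial} all local observables disappear.

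By Theorem~\ref{thm:free}, the free product of two massive free fields has no local observables either. The models proposed in \cite[Section~5.2]{Kr} thus contain no non-zero detectors, and they cannot serve as examples for the convergence theorem of that paper. Replacing the free fields by other massive theories does not help.

\subsection{Beyond factorisation}

Our argument does not exclude absorption in general. It uses that a third particle scatters off an absorbed pair in the same way however long ago the collision took place. In a theory without factorisation, the products of a collision could instead become transparent as time passes. Whether this is the only way in which a local theory can have non-particle states is open. Theorem~\ref{thm:free} also leaves open the free products in which fewer than two factors have a mass gap.

\appendix

\section{Modular theory of massive wedges}\label{appx}

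Let $(\cM,U,\Omega)$ be a massive Borchers triple with modular operator $\Delta$ and modular conjugation $J$. We write $\omega_\psi=\scp{\psi}{\cdot\,\psi}$ and $\omega=\omega_\Omega$. We use three known results.

\begin{thm}[Borchers \cite{Bo}]\label{thm:borchers}
For $t\in\R$ and $x\in\R^2$,
\begin{align}
\Delta^{\I t}(P^0\pm P^1)\Delta^{-\I t}=\e^{\pm2\pi t}(P^0\pm P^1),\qquad JU(x)J=U(-x).
\end{align}
\end{thm}

Let $K=(2\pi)^{-1}\log\Delta$. On $\cH^\circ$, the theorem gives $J\Theta J=\Theta$ and the Weyl relations
\begin{align}\label{eq:weyl}
\e^{\I sK}\Theta\,\e^{-\I sK}=\Theta+s,\qquad\e^{\I n\Theta}K\e^{-\I n\Theta}=K-n .
\end{align}
In particular, $\Theta$ has absolutely continuous spectrum, so $\e^{\pm\I n\Theta}\to0$ weakly.

\begin{thm}[Cluster theorem \cite{Fr}]\label{thm:cluster}
If $d>0$, $X\in\cM((0,d))$, and $Y\in\cM'$, then
\begin{align}
|\omega(XY)-\omega(X)\omega(Y)|\leq\e^{-md}\|X\|\|Y\| .
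\end{align}
\end{thm}

\begin{thm}[Standard form \cite{Ha}]\label{thm:standard}
For every $\psi\in\cH$, there is a partial isometry $v\in\cM$ such that
\begin{align}
\big\|\psi-\|\psi\|v\Omega\big\|^2\leq\big\|(\omega_\psi-\|\psi\|^2\omega)|_{\cM'}\big\| .
\end{align}
\end{thm}

Indeed, $\psi=v\xi$, where $\xi$ is the vector in the natural cone that represents $\omega_\psi$ on $\cM'$. The right-hand side bounds $\|\xi-\|\psi\|\Omega\|^2$ by \cite[Lemma~2.10]{Ha}.

\begin{proof}[Proof of Lemma~\ref{lem:deep}]
The translations commute with $\Theta$, so we may assume $x=0$. The statement for $\cM'$ follows from that for $\cM$ by conjugation with $J$.
\begin{enumerate}[wide,label=(\roman*)]
\item Let $\zeta\in\cH^\circ$ and $\zeta_n=\e^{-\I n\Theta}\zeta$. We first prove that
\begin{align}\label{eq:far}
\big\|(\omega_{\zeta_n}-\|\zeta\|^2\omega)|_{\cM'}\big\|\to0 .
\end{align}
By density, we may assume $\zeta=\hat\chi(P)A\Omega$, where $A\in\cM$ and $\hat\chi$ is smooth with compact support in the open forward cone. Then $\zeta_n=\int g_n(x)A(x)\Omega\diff x$ with
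\begin{align}
g_n(x)=(2\pi)^{-2}\int\e^{-\I p\cdot x-\I n\operatorname{artanh}(p^1/p^0)}\hat\chi(p)\diff p .
\end{align}
The phase is stationary only for $x=n(p^1,p^0)/(p\cdot p)$. For $p\in\operatorname{supp}\hat\chi$, the points $x/n$ lie in the interior of a compact set $Q\subset W_R$. By non-stationary phase, the $L^1$-norm of $g_n$ outside $nQ$ tends to $0$. Hence
\begin{align}
\zeta_n=X_n\Omega+o(1),\qquad X_n=\int_{nQ}g_n(x)A(x)\diff x .
\end{align}
Here $\|X_n\|\leq Cn^2$ and $X_n\in\cM((0,cn))$ for some $c>0$. For $Y\in\cM'$, Theorem~\ref{thm:cluster} gives
\begin{align}
\big|\scp{X_n\Omega}{YX_n\Omega}-\|X_n\Omega\|^2\omega(Y)\big|\leq C^2n^4\e^{-mcn}\|Y\| ,
\end{align}
which proves \eqref{eq:far}. By Theorem~\ref{thm:standard}, there are partial isometries $v_n\in\cM$ with $\|\zeta\|v_n\Omega=\zeta_n+o(1)$.

\item Now let $\zeta$ belong to the dense set of vectors in $\cH^\circ$ with compact $K$-spectrum. This set is invariant under the involution $\zeta\mapsto\zeta^\dagger=J\e^{\pi K}\zeta$. Choose $h\in C_c^\infty(\R)$ equal to $1$ on the spectrum of $\zeta$, and write $h(\nu)=\int\check h(s)\e^{\I s\nu}\diff s$. We define
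\begin{align}
A_n(\zeta)=\|\zeta\|\int\check h(s)\,\e^{\I ns}\,\e^{\I sK}v_n\e^{-\I sK}\diff s\in\cM .
\end{align}
These operators are uniformly bounded, and $A_n(\zeta)\Omega=h(K+n)\|\zeta\|v_n\Omega$. They are centred once $h(n)=0$, and we replace the finitely many others by $0$. By \eqref{eq:weyl} and $A^*\Omega=J\e^{\pi K}A\Omega$,
\begin{align}\label{eq:An}
A_n(\zeta)\Omega&=\e^{-\I n\Theta}\zeta+o(1),\\
\e^{\pi n}A_n(\zeta)^*\Omega&=J\e^{\pi(K+n)}h(K+n)\|\zeta\|v_n\Omega=\e^{\I n\Theta}\zeta^\dagger+o(1).\label{eq:Anstar}
\end{align}
In the last step, we used that $\nu\mapsto\e^{\pi\nu}h(\nu)$ is bounded.

\item Set $A_n=A_n(\zeta)$ and $B_n=\e^{\pi n}A_n(\zeta^\dagger)^*$. Then (a), (b), and the first part of (c) follow from \eqref{eq:An} and \eqref{eq:Anstar}. For $Y_1,Y_2\in\cM'$, \eqref{eq:far} gives
\begin{align}
\scp{Y_1\Omega}{A_n^*A_nY_2\Omega}=\scp{A_n\Omega}{Y_1^*Y_2A_n\Omega}\to\|\zeta\|^2\scp{Y_1\Omega}{Y_2\Omega}.
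\end{align}
Since $\cM'\Omega$ is dense and $A_n$ is uniformly bounded, this proves the second part of (c).\qedhere
\end{enumerate}
\end{proof}

\end{document}
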